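\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}

\title{Testing Graph Isomorphism in the \congest\ Model\\ with One Polynomial Fingerprint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of testing whether a network $G_U$, with $n$ nodes and diameter $D$, is isomorphic to a graph $G_K$ held by one of its nodes. Levi and Medina proved that for dense graphs $O(D+(\eps^{-1}\log n)^2)$ rounds suffice in the \congest\ model, with two-sided error.

We give a short, self-contained proof of their theorem. Each node computes a one-word label, and the network evaluates a single polynomial that records how many nodes and edges carry which labels. The resulting tester has one-sided error and runs in $O(D+\eps^{-1}\log n)$ rounds.

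The same algorithm also yields their results on computing an approximate isomorphism and on deciding isomorphism in $O(n)$ rounds.
\end{abstract}

\section{Introduction}

Whether a network has a prescribed topology is an instance of graph isomorphism in which one of the two graphs performs the computation. The network is a connected simple graph $G_U=(V_U,E_U)$ with $n\ge2$ nodes and diameter $D$. In the \congest\ model its nodes have distinct $O(\log n)$-bit identifiers and communicate in synchronous rounds, sending $O(\log n)$ bits over each edge per round. Local computation is free. One arbitrary node $r$ is given a known graph $G_K=(V_K,E_K)$ and a parameter $\eps\in(0,1)$.

For graphs $G,H$ on the same nodes, let $\Delta(G,H)$ be the number of entries in which their adjacency matrices differ. We call $G_U$ and $G_K$ \emph{$\eps$-far} if $\Delta(f(G_U),G_K)\ge\eps n^2$ for every bijection $f:V_U\to V_K$, where $f(G_U)$ is $G_U$ with its nodes renamed by $f$.\footnote{Distance may also be measured as $\eps m$ edge modifications, where $m\le n^2$ is the number of edges or a given upper bound on it~\cite{LM}. In that case run the tester with parameter $\eps m/n^2$, which is $\Theta(\eps)$ for dense graphs. The edges can be counted in $O(D)$ rounds.}
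A tester has to accept isomorphic graphs and reject $\eps$-far graphs with high probability, that is, with probability at least $1-n^{-c}$ for any desired constant $c$. The main theorem of Levi and Medina~\cite[Theorem~1]{LM} is that $O(D+(\eps^{-1}\log n)^2)$ rounds suffice for this. They also show that $\Omega(D)$ rounds are needed.

\subsection{Our Results}

\paragraph{A Simpler Property Testing Algorithm.}
We reprove the theorem of Levi and Medina in a stronger form (see Theorem~\ref{thm:main}): isomorphic graphs are always accepted, and the term $(\eps^{-1}\log n)^2$ becomes $\eps^{-1}\log n$. Apart from broadcast and aggregation on a BFS tree, the only outside facts used are Bertrand's postulate, unique factorization of polynomials, and the Schwartz--Zippel lemma.

\paragraph{Approximate Isomorphism and Exact Decision.}
Theorems~2 and~3 of~\cite{LM}, which have separate proofs there, follow from the same analysis (see Corollaries~\ref{cor:approx} and~\ref{cor:exact}).

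\subsection{A High-Level Description of the Algorithm}

\subsubsection{The Algorithm of Levi and Medina}

Following Fischer and Matsliah~\cite{FM}, the algorithm of~\cite{LM} samples $O(\eps^{-1}\log n)$ nodes and labels every node by its adjacencies to the sample. Nodes with equal labels then have similar neighborhoods. The node $r$ tries all images of the sample in $G_K$, extends each to a random bijection, and estimates the error of this bijection on a second sample, made of node pairs.

Much of the work arises because $r$ cannot learn the whole bijection. It obtains the sizes of selected label classes through coordinators, with a separate procedure for the all-zero label. It then generates the bijection lazily, in a way that must be shown independent of the second sample.

\subsubsection{Our Algorithm}

We keep the first sample and the exhaustive search at $r$, and replace the rest by an equality test. Suppose that equally labeled nodes of $G_U$ have similar neighborhoods. Then \emph{every} labeled graph with the same number of nodes of each label, and the same number of edges between each two labels, is close to $G_U$ (Lemma~\ref{lem:close}). Isomorphisms preserve these counts exactly, so it is enough to compare fingerprints of them. Our fingerprint is a product with one factor per node, and is computed up a BFS tree.

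Thus the tester constructs no bijection, estimates no distance, and has no coordinators. The node $r$ does not even learn which nodes were sampled.

\subsection{Related Work}

\paragraph{Property Testing.}
Distributed testing in the \congest\ model goes back to Censor-Hillel et al.~\cite{CFSV}. The proof in~\cite{LM} is the only earlier proof of the theorem that we know of. Labeling by a random sample, the separation property in Claim~\ref{clm:good}(ii), and searching over the images of the sample all come from~\cite{FM}.

\paragraph{Robust Graph Isomorphism.}
Dahan, Grohe, Neuen and Novotn\'y~\cite[Theorem~5.9]{DGNN} proved that the Weisfeiler--Leman algorithm of dimension $O(\eps^{-1}\log n)$ distinguishes graphs at edit distance at least $\eps n^2$. So it is already known that exact counting invariants separate far graphs. The combinatorial part of our proof should be seen as a variant of their result, with an invariant that a network can fingerprint quickly. The observation that classes of similar nodes cut the adjacency matrix into mostly near-constant blocks is familiar from regularity lemmas for bounded VC dimension~\cite{LS,FPS}.

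\paragraph{Fingerprinting.}
Hashing a vector by a random linear form~\cite{Fre} and a multiset by a product of linear factors~\cite{Lip} are classical techniques. Naor, Parter and Yogev~\cite{NPY} evaluate such products along a spanning tree. Matching one fingerprint against a long list of candidates is the idea of the $O(n)$-round decision algorithm in~\cite{LM}, which builds on~\cite{ACKP}. That list has $n!$ members, whereas ours has $n^{O(\eps^{-1}\log n)}$. Chen et al.~\cite{CCHT} combine sampled nodes with fingerprints to decide isomorphism of two streamed graphs.

\section{The Algorithm for Testing Isomorphism}

This section contains the complete proof of the main theorem. We first fix notation and list the algorithm, then prove its correctness, and finally count its rounds.

\begin{theorem}\label{thm:main}
For every constant $c\ge1$ there is a randomized \congest\ algorithm that, given $G_K$ and $\eps$ at a single node, runs in $O(D+\min\{n,\eps^{-1}\log n\})$ rounds and has the following guarantees. If $G_U$ and $G_K$ are isomorphic, all nodes accept. If they are $\eps$-far, all nodes reject with probability at least $1-n^{-c}$.
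\end{theorem}

\subsection{Definitions and Notation}

Let $p$ be the least prime with $p\ge 3n^{c+5}$, and let $\F$ be the field with $p$ elements. By Bertrand's postulate, an element of $\F$ takes $O(\log n)$ bits. Put
\[
k=\min\{n,\lceil 4\eps^{-1}\ln p\rceil\},\qquad s=6k .
\]
We write $N_G(v)$ for the set of neighbors of $v$ in $G$, and $\triangle$ for symmetric difference.

\begin{definition}
A \emph{weighting} of a graph $G$ is a function $w:V(G)\to\F$. It is \emph{sparse} if it is nonzero on at most $s$ nodes. The \emph{label} of a node $v$ is $\ell_w(v)=\sum_{u\in N_G(v)}w(u)$, and the \emph{class} of $v$ is the set of nodes with the same label as $v$. The \emph{polynomial} of $(G,w)$ is
\begin{equation}\label{eq:F}
F_{G,w}(X,Y)=\prod_{v\in V(G)}\Bigl[\bigl(X-\ell_w(v)\bigr)\prod_{u\in N_G(v)}\bigl(Y-\ell_w(v)X-\ell_w(u)\bigr)\Bigr]\in\F[X,Y].
\end{equation}
\end{definition}

If $G$ has $n$ nodes, then $F_{G,w}$ has total degree at most $n^2$.

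\subsection{Description of the Algorithm}

The verdict is reached by $r$, which announces it to all nodes.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Algorithm 1.} The node $r$ holds $G_K$ and $\eps$.
\begin{enumerate}
\item\label{st:tree} Build a BFS tree from $r$ and count its $n$ nodes. If $n\ne|V_K|$, \textbf{reject}. Otherwise broadcast $n$, $p$ and $k$.
\item\label{st:mark} Independently, each node $v$ marks itself with probability $k/n$. It draws $w(v)$ uniformly from $\F$ if it is marked, and sets $w(v)=0$ otherwise. If more than $s$ nodes are marked, \textbf{accept}.
\item\label{st:label} Each node sends its weight, and then its label, to its neighbors.
\item\label{st:eval} The node $r$ draws $2s$ independent uniform points of $\F^2$ and learns the values of $F_{G_U,w}$ at these points.
\item\label{st:test} If $G_K$ has a sparse weighting $w'$ such that $F_{G_K,w'}$ agrees with $F_{G_U,w}$ at all $2s$ points, \textbf{accept}. Otherwise \textbf{reject}.
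\end{enumerate}
\end{minipage}}

\subsection{Correctness of the Algorithm}

In view of Step~\ref{st:tree}, we assume $|V_K|=n$. The first lemma says that the polynomial determines the graph approximately. Its hypothesis on neighborhoods concerns only one of the two graphs.

\begin{lemma}\label{lem:close}
Let $G,H$ be $n$-node graphs with weightings $w,w'$ such that $F_{G,w}=F_{H,w'}$. Suppose that $|N_G(u)\triangle N_G(v)|\le d$ whenever $\ell_w(u)=\ell_w(v)$. Then a label-preserving bijection $f:V(G)\to V(H)$ exists, and every such bijection satisfies $\Delta(f(G),H)\le4dn$.
\end{lemma}

\begin{proof}
The polynomials $X-a$ and $Y-aX-b$, for $a,b\in\F$, are irreducible, and none is a scalar multiple of another. By unique factorization, each occurs equally often in the two products~\eqref{eq:F}. The factors $X-a$ show that each label is carried by equally many nodes of $G$ and of $H$, so $f$ exists. Identify the node sets through any such $f$, and let $A$ and $B$ be the adjacency matrices of $G$ and $H$. The factors $Y-aX-b$ show that $A$ and $B$ have equally many ones in every \emph{block}, that is, in every product of two (possibly equal) classes.

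Draw a uniform node $u$ and then a uniform node $u'$ of its class. Note that $u'$ is also uniform over all nodes. Draw $(v,v')$ in the same way, independently. Since $v$ is uniform and independent of $(u,u')$, and $u'$ is uniform and independent of $(v,v')$,
\[
\Pr[A_{uv}\ne A_{u'v'}]\le\Pr[v\in N_G(u)\triangle N_G(u')]+\Pr[u'\in N_G(v)\triangle N_G(v')]\le 2d/n .
\]
Given $(u,v)$, the pair $(u',v')$ is uniform in a block, so the bits $A_{u'v'}$ and $B_{u'v'}$ have the same conditional distribution. Hence $\Pr[A_{uv}\ne B_{u'v'}]\le 2d/n$ as well. Adding the two bounds gives
\[
\Delta(f(G),H)/n^2=\Pr[A_{u'v'}\ne B_{u'v'}]\le4d/n. \qedhere
\]
\end{proof}

The next claim collects what we need from the random choices. For the analysis, we regard the $2s$ points as drawn even if the algorithm stops in Step~\ref{st:mark}. We use the Schwartz--Zippel lemma~\cite{Sch,Zip}: two distinct polynomials in $\F[X,Y]$ of total degree at most $\delta$ agree at a uniform point of $\F^2$ with probability at most $\delta/p$.

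\begin{claim}\label{clm:good}
With probability at least $1-n^{-c}$, all of the following hold.
\begin{enumerate}
\item[(i)] At most $s$ nodes are marked.
\item[(ii)] If $\ell_w(u)=\ell_w(v)$, then $|N_{G_U}(u)\triangle N_{G_U}(v)|<\eps n/4$.
\item[(iii)] Every sparse weighting $w'$ that passes Step~\ref{st:test} satisfies $F_{G_K,w'}=F_{G_U,w}$.
\end{enumerate}
\end{claim}

\begin{proof}
We show that each item fails with probability at most $n^5/p\le n^{-c}/3$.

(i) This cannot fail if $k=n$. Otherwise $k\ge\ln p$, and it fails with probability at most $\binom ns(k/n)^s\le(ek/s)^s\le2^{-6k}\le1/p$.

(ii) Fix $u,v$ for which $S=N_{G_U}(u)\triangle N_{G_U}(v)$ has at least $\eps n/4$ nodes. The probability that no node of $S$ is marked is $0$ if $k=n$, and at most $e^{-k\eps/4}\le1/p$ otherwise. Now condition on a set of marked nodes that contains some $x\in S$, and on all weights except $w(x)$. Then $\ell_w(u)-\ell_w(v)$ equals $\pm w(x)$ plus a constant, so it vanishes with probability $1/p$. Summing over the pairs bounds the failure probability by $\binom n2\cdot 2/p\le n^2/p$.

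(iii) Fix $w$, which is independent of the points. A sparse weighting is a sum of $s$ weightings, each nonzero on at most one node, so there are at most $(np)^s$ of them. One whose polynomial differs from $F_{G_U,w}$ passes with probability at most $(n^2/p)^{2s}$. The failure probability is therefore at most $(np)^s(n^2/p)^{2s}=(n^5/p)^s\le n^5/p$.
\end{proof}

\begin{lemma}\label{lem:accept}
Algorithm 1 always accepts isomorphic graphs.
\end{lemma}

\begin{proof}
Let $\pi:V_U\to V_K$ be an isomorphism. Unless Step~\ref{st:mark} has already accepted, $w'=w\circ\pi^{-1}$ is sparse. It gives $\pi(v)$ the label of $v$, so $F_{G_K,w'}=F_{G_U,w}$ and Step~\ref{st:test} accepts.
\end{proof}

\begin{lemma}\label{lem:reject}
Algorithm 1 rejects $\eps$-far graphs with probability at least $1-n^{-c}$.
\end{lemma}

\begin{proof}
Suppose that the three items of Claim~\ref{clm:good} hold and that the algorithm accepts. By (i) it does so in Step~\ref{st:test}, and by (iii) it has found $w'$ with $F_{G_K,w'}=F_{G_U,w}$. By (ii), Lemma~\ref{lem:close} applies with some $d<\eps n/4$. It gives a bijection $f$ with $\Delta(f(G_U),G_K)<\eps n^2$, so the graphs are not $\eps$-far.
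\end{proof}

\subsection{The Distributed Implementation}

Building the tree, counting the nodes and the marked nodes, and broadcasting the parameters and the verdict take $O(D)$ rounds. Step~\ref{st:label} takes $O(1)$ rounds, and Step~\ref{st:test} is local to $r$.

In Step~\ref{st:eval}, $r$ pipelines the $2s$ points down the tree in $O(D+s)$ rounds. Each node knows its own bracket in~\eqref{eq:F} from Step~\ref{st:label}. For $i=1,\dots,2s$ in turn, it evaluates the bracket at the $i$-th point, multiplies by the $i$-th values received from its children, and sends the resulting field element to its parent. By induction, a node of height $h$ has produced its $i$-th value within $h+i$ rounds of the end of the broadcast. The values produced at $r$ are those of $F_{G_U,w}$.

The total is $O(D+s)=O(D+\min\{n,\eps^{-1}\log n\})$ rounds. Together with Lemmas~\ref{lem:accept} and~\ref{lem:reject}, this proves Theorem~\ref{thm:main}. \qed

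\section{Computing an Approximate Isomorphism}

Lemma~\ref{lem:close} holds for every label-preserving bijection, so to output one it suffices to number the nodes of each class. For this purpose we borrow the coordinators and the tree numbering of~\cite{LM}.

\begin{corollary}\label{cor:approx}
Suppose that $G_K$ is isomorphic to $G_U$, and that all nodes are given $G_K$ with the same order on $V_K$. In $O(D+\eps^{-1}\log n)$ rounds each node $v$ can output $g(v)\in V_K$ so that, with high probability, $g$ is a bijection and $\Delta(g(G_U),G_K)<\eps n^2$.
\end{corollary}

\begin{proof}
Run Algorithm 1. As shown in the proof of Claim~\ref{clm:good}(ii), two nodes with different sets of marked neighbors get equal labels with probability $1/p$. Hence, with probability at least $1-2n^{-c}$, the three items of the claim hold, and two nodes have the same label exactly when they have the same marked neighbors. Assume this. Then $r$ finds a sparse $w'$ with $F_{G_K,w'}=F_{G_U,w}$. It broadcasts the nonzero entries of $w'$ in $O(D+s)$ rounds, after which all nodes know the labels in $G_K$.

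Every node that has a marked neighbor sends its label to the one with the least identifier. All members of a class choose the same neighbor, which replies by numbering them $1,2,\dots$. This takes $O(1)$ rounds. The nodes with no marked neighbor, if any, form one further class. It is numbered in $O(D)$ rounds by counting its members in each subtree and passing disjoint intervals of these lengths down the tree.

The $j$-th node of a class outputs the $j$-th node of $G_K$ with the same label. Corresponding classes have equal sizes, so $g$ is a label-preserving bijection, and Lemma~\ref{lem:close} applies with $d<\eps n/4$.
\end{proof}

\section{Deciding Isomorphism}

\begin{corollary}\label{cor:exact}
With $G_K$ given to a single node, isomorphism of $G_U$ and $G_K$ can be decided in $O(n)$ rounds, with high probability and with one-sided error.
\end{corollary}

\begin{proof}
Run Algorithm 1 with $\eps=1/n$. This takes $O(n)$ rounds and accepts isomorphic graphs. In the proof of Lemma~\ref{lem:reject}, item (ii) now allows us to take $d=0$. So, outside an event of probability at most $n^{-c}$, acceptance implies that $\Delta(f(G_U),G_K)=0$ for some bijection $f$.
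\end{proof}

\section{Conclusions}

Testing isomorphism to a known graph reduces to looking up one polynomial in a list, and the number of rounds beyond $O(D)$ is proportional to the logarithm, in base $n$, of the length of that list. We do not know whether the term $\eps^{-1}\log n$ is optimal. Our argument also does not settle the question from~\cite{LM} of whether the $O(n)$ bound for exact decision can be improved.

\begin{thebibliography}{99}

\bibitem{ACKP} A.~Abboud, K.~Censor-Hillel, S.~Khoury and A.~Paz. Smaller cuts, higher lower bounds. arXiv:1901.01630, 2019.

\bibitem{CFSV} K.~Censor-Hillel, E.~Fischer, G.~Schwartzman and Y.~Vasudev. Fast distributed algorithms for testing graph properties. In \emph{DISC}, 2016. arXiv:1602.03718.

\bibitem{CCHT} Y.-A.~Chen, T.-M.~Cheung, Y.~Hsiang and M.-T.~Tsai. A polynomial randomized--deterministic space separation for streaming graph isomorphism. arXiv:2612.18900, 2026.

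\bibitem{DGNN} A.~Dahan, M.~Grohe, D.~Neuen and T.~Novotn\'y. Robust graph isomorphism, quadratic assignment and VC dimension. arXiv:2604.12584, 2026.

\bibitem{FM} E.~Fischer and A.~Matsliah. Testing graph isomorphism. \emph{SIAM J. Comput.}, 38(1):207--225, 2008.

\bibitem{FPS} J.~Fox, J.~Pach and A.~Suk. Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension. \emph{Discrete Comput. Geom.}, 61, 2019.

\bibitem{Fre} R.~Freivalds. Fast probabilistic algorithms. In \emph{MFCS}, 1979.

\bibitem{LM} R.~Levi and M.~Medina. Distributed testing of graph isomorphism in the CONGEST model. In \emph{APPROX/RANDOM}, LIPIcs 176, 19:1--19:24, 2020. Theorem numbers refer to arXiv:2003.00468.

\bibitem{Lip} R.~J.~Lipton. Efficient checking of computations. In \emph{STACS}, 1990.

\bibitem{LS} L.~Lov\'asz and B.~Szegedy. Regularity partitions and the topology of graphons. In \emph{An Irregular Mind}, Springer, 2010.

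\bibitem{NPY} M.~Naor, M.~Parter and E.~Yogev. The power of distributed verifiers in interactive proofs. In \emph{SODA}, 2020. arXiv:1812.10917.

\bibitem{Sch} J.~T.~Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM}, 27(4):701--717, 1980.

\bibitem{Zip} R.~Zippel. Probabilistic algorithms for sparse polynomials. In \emph{EUROSAM}, 1979.

\end{thebibliography}

\end{document}
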